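\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\Hinf}{\mathbf{Hilb}_r^{\infty}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Ban}{\mathbf{Ban}}
\newcommand{\Alg}{\mathbf{C}^{\ast}\mathbf{Alg}}
\newcommand{\CAlg}{\mathbf{CC}^{\ast}\mathbf{Alg}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Finitary functors on Hilbert spaces are continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that any functor preserving directed colimits, from infinite-dimensional Hilbert spaces with linear isometries to complete metric spaces, is continuous for the strong operator topology. This yields a classification of all such functors: they correspond to the continuous isometric actions of the unitary group. The theorems of Lieberman--Rosick\'y--Vasey and Chen--Trindade on set-valued functors follow, and for non-faithfulness a single countable colimit suffices. We also prove continuity theorems for Banach spaces, metric spaces and $C^\ast$-algebras, and settle a question of Chen and Trindade.
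\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of the topology of Hilbert spaces, Banach spaces and $C^\ast$-algebras is determined by their abstract categories. Call a functor \emph{finitary} if it preserves directed colimits. The underlying set functor of an abstract elementary class is finitary, and so is the underlying metric space functor of a class axiomatized in continuous logic. A description of the finitary functors out of a category therefore constrains all of its axiomatizations, in all signatures at once.

So far, attention has centered on functors into $\Set$. Building on an idea of Henry \cite{henry}, Lieberman, Rosick\'y and Vasey \cite[Theorem 18]{lrv} showed that a faithful set-valued functor on Hilbert spaces and injective linear contractions cannot preserve directed colimits (see Remark \ref{rmk-mono} for the sense in which this must be read). Chen and Trindade \cite{ct} proved considerably more: a finitary set-valued functor on Hilbert spaces and linear \emph{isometries} is essentially constant on the infinite-dimensional spaces. Both proofs assign a finite-dimensional support to each element, and then count supports in a space of large dimension. For the dual of the category of compact Hausdorff spaces, Abbadini \cite{abb} has since exhibited one sequential colimit that no faithful set-valued functor preserves.

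We allow the functor to take values in complete metric spaces. Nonconstant finitary functors are then plentiful, and their elements need not have finite-dimensional supports. Our main result, Theorem \ref{thm-main}, is that \emph{every finitary functor from infinite-dimensional Hilbert spaces and linear isometries to complete metric spaces is continuous for the strong operator topology}. We deduce that these functors are classified by the continuous isometric actions of the unitary group of $\ell^2$ (Theorem \ref{thm-class}), and that those with values in Hilbert spaces are the direct sums of mixed Schur functors (Corollary \ref{cor-schur}). The theorem of Chen and Trindade is the case of discrete values. Even there we gain something, since no counting is involved: a set-valued functor preserving just the colimit of $\ell^2\to\ell^2\oplus\ell^2\to\cdots$ is already constant on the separable infinite-dimensional spaces (Corollary \ref{cor-set}).

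At the end of \cite{ct} it is asked whether finitary set-valued functors on Banach spaces, or on complete metric spaces, with isometric embeddings are essentially constant on the spaces that are not locally compact. They are not (Example \ref{ex-ct}), but they are essentially constant on all Gurari\u{\i} spaces and all Urysohn spaces, respectively (Theorem \ref{thm-generic}). This comes from a continuity theorem that also covers $C^\ast$-algebras with injective $\ast$-homomorphisms (Theorem \ref{thm-ext}).

These results should be compared with automatic continuity theorems for groups, such as those of Pickrell \cite{pickrell} and Tsankov \cite{tsankov} for the unitary group and of Sabok \cite{sabok} for the isometry group of the Urysohn space. Those theorems need a separable target, whereas the values of our functors may be arbitrarily large. Our starting point, Lemma \ref{lem-supp}, is an approximate form of the supports of \cite{henry,lrv}, and Lemma \ref{lem-iso} adapts an argument of \cite{ct}. The zigzags through a fixed chain in Lemma \ref{lem-key} are related to those of \cite{abb}. The principle that preservation of limits can force homotopy invariance goes back to Keesee \cite{keesee}.

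\section{Finitary functors}\label{sec-fin}

Let $\Met$ be the category of complete metric spaces and contractions, that is, $1$-Lipschitz maps. A cocone $(c_i:X_i\to X)$ over a directed system $(t_{ij}:X_i\to X_j)$ is a colimit in $\Met$ if and only if
\begin{enumerate}
\item[(M1)] the images of the $c_i$ have dense union, and
\item[(M2)] $d(c_ix,c_iy)=\inf_{j\geq i}d(t_{ij}x,t_{ij}y)$ for all $i$ and all $x,y\in X_i$.
\end{enumerate}
Giving each set the $\{0,1\}$-valued metric, we regard $\Set$ as a full subcategory of $\Met$. It is closed under directed colimits. By an \emph{isometry} or \emph{embedding} we mean a distance-preserving morphism, not necessarily surjective.

Throughout, $\ck$ is a category of complete metric spaces with additional structure, whose morphisms are embeddings and whose directed colimits are the completions of directed unions. Given $U:\ck\to\Met$, $f:A\to B$ and $x\in UA$, we abbreviate $(Uf)(x)$ to $f(x)$.

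\begin{defin}
A functor $U:\ck\to\Met$ is \emph{finitary} if it preserves directed colimits. It is \emph{continuous} if, for all $A,B$ and all $x\in UA$, the map $f\mapsto f(x)$ from $\ck(A,B)$ to $UB$ is continuous, where $\ck(A,B)$ has the topology of pointwise convergence. It is \emph{essentially constant} if it is naturally isomorphic to a constant functor.
\end{defin}

For Hilbert spaces, the topology of pointwise convergence is the strong operator topology. We record two simple observations.

\begin{lem}\label{lem-supp}
Let $U:\ck\to\Met$ be a functor, and let $C_1\subseteq C_2\subseteq\cdots$ be subobjects of $C$ such that the images of the $UC_n$ have dense union in $UC$. For any $z\in UC$ and $\eps>0$ there is $n$ such that $d(\varphi(z),\psi(z))\leq\eps$ whenever $\varphi,\psi:C\to D$ agree on $C_n$.
\end{lem}
\begin{proof}
Choose $n$ and a point $z'$ in the image of $UC_n$ with $d(z,z')\leq\eps/2$. Then $\varphi(z')=\psi(z')$, and $U\varphi$ and $U\psi$ are contractions.
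\end{proof}

\begin{lem}\label{lem-const}
Suppose that every object of $\ck$ is a directed colimit of copies of one object $G$. Let $U:\ck\to\Set$ be finitary, send all morphisms to injections, and satisfy $Uf=Ug$ for all parallel $f,g$. Then $U$ is essentially constant.
\end{lem}
\begin{proof}
The injection $Uf:UG\to UA$ does not depend on the choice of $f:G\to A$, so it is natural in $A$. It is surjective because each element of $UA$ lies in the image of some such $Uf$.
\end{proof}

\section{Hilbert spaces}\label{sec-hilb}

Let $\Hilb$ be the category of complex Hilbert spaces and linear contractions, and let $\Hinf$ be the subcategory of infinite-dimensional spaces and linear isometries. We identify $\mathbb{C}^n$ with the span of the first $n$ standard basis vectors $e_1,\dots,e_n$ of $\ell^2$.

For an infinite cardinal $\kappa$, a \emph{$\kappa$-chain} in $C$ is a sequence $C_1\subseteq C_2\subseteq\cdots$ of closed subspaces with dense union, such that $C_1$ and all the $C_{n+1}\ominus C_n$ have dimension $\kappa$. Up to isomorphism there is only one: the chain of finite powers $A^n$ inside the countable Hilbert sum $A^{(\omega)}$, where $\dim A=\kappa$.

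\begin{defin}
A functor $U:\Hinf\to\Met$ is \emph{tight in dimension $\kappa$} if, for a $\kappa$-chain in $C$, the images of the $UC_n$ have dense union in $UC$.
\end{defin}

This is condition (M1) for one particular countable chain. In particular, a finitary functor is tight in every dimension.

\begin{lem}\label{lem-iso}
If $U$ is tight in dimension $\kappa$, then $Uf$ is an isometry for every $f:A\to B$ with $\dim A=\dim B=\kappa$. If $U$ is finitary, then $Uf$ is an isometry for every $f$.
\end{lem}
\begin{proof}
Take a $\kappa$-chain $(A_n)$ in $A$. Both $A\ominus A_n$ and $B\ominus f[A_n]$ have dimension $\kappa$, so $f$ agrees on $A_n$ with a unitary $u:A\to B$. Hence $Uf$ agrees with the isometry $Uu$ on the image of $UA_n$. These images form an increasing family with dense union, so $Uf$ is an isometry.

For the second claim, write $B$ as the directed colimit of its closed subspaces that contain $f[A]$ and have dimension $\dim A$, and apply the first claim and (M2).
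\end{proof}

The next lemma is the heart of the proof. The idea is to embed $A$ in a larger space so that each term of a chain sees only part of $A$, and sees that part strictly contracted. This leaves room to move $A$ a little while keeping the term fixed.

\begin{lem}\label{lem-key}
Let $A=H\otimes\ell^2$, where $H$ is a nonzero Hilbert space, and let $P_n$ be the projection of $A$ onto $H\otimes\mathbb{C}^n$. Suppose that $U$ is tight in dimensions $\kappa=\dim A$ and $\lambda\geq\kappa$. For any $x\in UA$ and $\eps>0$ there is $n\geq1$ such that, for all $f,g:A\to B$ with $\dim B=\lambda$,
\[
\|(f-g)P_n\|\leq 2^{-n}/3\quad\Longrightarrow\quad d(f(x),g(x))\leq\eps .
\]
\end{lem}
\begin{proof}
Put $E_n=H\otimes\mathbb{C}^n$ and
\[
C=(A\otimes\ell^2)\oplus A^{(\omega)},\qquad C_n=(E_n\otimes\mathbb{C}^n)\oplus A^n.
\]
The $C_n$ form a $\kappa$-chain in $C$. The vector $\xi=\sum_{m\geq1}2^{-m/2}e_m$ has norm $1$, so $j(a)=a\otimes\xi$ defines an isometry $j:A\to C$. Let $n$ be given by Lemma \ref{lem-supp} for $z=j(x)$ and $\eps/2$. Write $E=E_n$ and $P=P_n$, let $Q$ be the projection of $C$ onto $C_n$, and let $\xi_n$ be the projection of $\xi$ to $\mathbb{C}^n$. With $\rho=1-2^{-n}$, we have
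\[
\|\xi_n\|^2=\rho,\qquad Qja=Pa\otimes\xi_n .
\]
Say that isometries $f,g:A\to B$ are \emph{linked} if there is a linear contraction $w:B\to E$ with $wf=wg=\sqrt\rho\,P$.

We first show that if $\dim B=\lambda$ and $f,g$ are linked, then $d(f(x),g(x))\leq\eps/2$. Define a contraction $W:B\to C_n$ by $Wb=\rho^{-1/2}\,wb\otimes\xi_n$, so that $Wf=Wg=Qj$. Put $\Delta=(1-W^\ast W)^{1/2}$, and consider the isometry
\[
i:B\to D=C_n\oplus B\oplus C,\qquad ib=(Wb,\Delta b,0).
\]
For $a\in A$ we have $\|\Delta fa\|^2=\|a\|^2-\|Qja\|^2=\|(1-Q)ja\|^2$. Thus $(1-Q)ja\mapsto\Delta fa$ extends to a linear isometry $N\to B$, where $N\subseteq C\ominus C_n$ is the closure of $(1-Q)j[A]$. Define $\varphi:C\to D$ to be the identity from $C_n$ to the first summand, this isometry from $N$ to the second summand, and the inclusion from $C\ominus(C_n\oplus N)$ to the third. Then $\varphi$ is an isometry and $\varphi j=if$. The same construction for $g$ gives an isometry $\psi$ with $\psi j=ig$. Since $\varphi$ and $\psi$ agree on $C_n$, we get $d(if(x),ig(x))\leq\eps/2$. As $\dim D=\lambda$, Lemma \ref{lem-iso} shows that $Ui$ is an isometry, and the claim follows.

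Now let $f,g:A\to B$ satisfy $\|(f-g)P\|\leq(1-\rho)/3$, and regard them as maps into $B\oplus A$. By Lemma \ref{lem-iso}, this does not change $d(f(x),g(x))$. Put $\sigma=\sqrt{1-\rho^2}$ and define an isometry
\[
h:A\to B\oplus A,\qquad ha=\bigl(\rho fPa,\ \sigma Pa+(1-P)a\bigr).
\]
We claim that $g$ and $h$ are linked. Let $S=Pg^\ast f|_E:E\to E$. Then $1-S=Pg^\ast(g-f)|_E$ has norm at most $(1-\rho)/3$, so $\|1-\rho S\|\leq\frac43(1-\rho)$. Define
\[
Y=\frac{\sqrt\rho}{\sigma}(1-\rho S),\qquad w(b,a)=\sqrt\rho\,Pg^\ast b+YPa .
\]
Then $wg=\sqrt\rho\,P$ and $wh=\sqrt\rho\,\rho SP+\sigma YP=\sqrt\rho\,P$. Moreover
\[
\|Y\|^2\leq\frac{16}{9}\cdot\frac{\rho}{1+\rho}\,(1-\rho)\leq 1-\rho,
\]
so $\|w\|^2\leq\rho+\|Y\|^2\leq1$ by the Cauchy--Schwarz inequality. This proves the claim. The map $h$ does not depend on $g$, so the case $g=f$ shows that $f$ and $h$ are linked as well. Hence
\[
d(f(x),g(x))\leq d(f(x),h(x))+d(h(x),g(x))\leq\eps.\qedhere
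\]
\end{proof}

\begin{thm}\label{thm-main}
Every finitary functor $U:\Hinf\to\Met$ is continuous and sends all morphisms to isometries. If $U$ is merely tight in dimension $\aleph_0$, the same holds for its restriction to separable spaces.
\end{thm}
\begin{proof}
The claims about isometries are Lemma \ref{lem-iso}. If $A$ is separable, apply Lemma \ref{lem-key} with $H=\mathbb{C}$. Then $P_n$ has finite rank, so the condition $\|(f-g)P_n\|\leq2^{-n}/3$ holds for all $g$ in a strong neighborhood of $f$. This gives continuity of $f\mapsto f(x)$ whenever $U$ is tight in dimensions $\aleph_0$ and $\dim B$.

Finally, let $U$ be finitary and $A$ arbitrary. By (M1), any $x\in UA$ is a limit of images of elements $x_k\in UA_k$, for separable infinite-dimensional subspaces $A_k\subseteq A$. So $f\mapsto f(x)$ is the uniform limit of the continuous maps $f\mapsto(f|_{A_k})(x_k)$.
\end{proof}

We turn to the consequences, beginning with set-valued functors. Part (3) below is the theorem of \cite{ct}.

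\begin{cor}\label{cor-set}
Let $U:\Hinf\to\Set$ be a functor.
\begin{enumerate}
\item If $U$ is tight in dimensions $\dim A$ and $\dim B$, then $Uf=Ug$ for all $f,g:A\to B$. In particular, a faithful functor is tight in no dimension.
\item If $U$ preserves colimits of countable chains, it identifies all parallel morphisms.
\item If $U$ is finitary, it is essentially constant.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), write $A=H\otimes\ell^2$ and fix $x\in UA$. The isometries $f_t=(\cos t\cdot f,\ \sin t\cdot1_A):A\to B\oplus A$, for $0\leq t\leq\pi/2$, form a norm-continuous path. By Lemma \ref{lem-key} with $\eps=1/2$, the map $t\mapsto f_t(x)$ is locally constant, so $(f,0)(x)=(0,1_A)(x)$. Likewise $(g,0)(x)=(0,1_A)(x)$. By Lemma \ref{lem-iso}, $UB\to U(B\oplus A)$ is injective, so $f(x)=g(x)$. Now (2) is immediate, and (3) follows by Lemmas \ref{lem-iso} and \ref{lem-const}.
\end{proof}

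In (2), $U$ need not be essentially constant: it may be empty on separable spaces and a singleton on all others. By (1) and Lemma \ref{lem-iso}, however, tightness in dimension $\aleph_0$ does make $U$ essentially constant on the separable spaces.

Let $\Gamma$ be the unitary group of $\ell^2$ with the strong operator topology. A \emph{$\Gamma$-space} is a complete metric space with a continuous action of $\Gamma$ by isometries. A morphism of $\Gamma$-spaces is an equivariant contraction.

\begin{thm}\label{thm-class}
The assignment $U\mapsto U\ell^2$ is an equivalence from the category of finitary functors $\Hinf\to\Met$ and natural transformations to the category of $\Gamma$-spaces.
\end{thm}
\begin{proof}
By Theorem \ref{thm-main}, $U\ell^2$ is a $\Gamma$-space. We construct a quasi-inverse.

Let $X$ be a $\Gamma$-space. For $x\in X$ and $\eps>0$, continuity at the identity, applied to $v^{-1}u$, gives $n$ and $\delta>0$ such that
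\begin{equation}\label{eq-mod}
\|(u-v)|_{\mathbb{C}^n}\|<\delta\quad\Longrightarrow\quad d(ux,vx)\leq\eps
\end{equation}
for all $u,v\in\Gamma$. Let $M$ be the monoid of all linear isometries $\ell^2\to\ell^2$. Each $f\in M$ is a strong limit of unitaries $u_k$, and by \eqref{eq-mod} the point $fx=\lim_k u_kx$ exists and depends only on $f$ and $x$. Each $f$ acts isometrically, and \eqref{eq-mod} persists for $u,v\in M$. If $u_k\to f$ and $v_k\to g$, then $u_kv_k\to fg$ and $u_kv_kx\to f(gx)$. So we have an action of $M$, and morphisms of $\Gamma$-spaces commute with it.

Given $A$ in $\Hinf$, consider pairs $(f,x)$ with $f:\ell^2\to A$ an isometry and $x\in X$. Put
\[
d\bigl((f,x),(g,y)\bigr)=d\bigl((h^\ast f)x,(h^\ast g)y\bigr),
\]
where $h:\ell^2\to A$ is any isometry whose range contains those of $f$ and $g$. Replacing $h$ by an isometry $h'$ with larger range applies $h'^\ast h\in M$ to both points on the right, so the value does not depend on $h$. Any finite number of pairs can be handled by one $h$, so $d$ is a pseudometric. Let $U_XA$ be the completion of its metric quotient. A morphism $k:A\to B$ acts isometrically by $(f,x)\mapsto(kf,x)$, and a morphism $t$ of $\Gamma$-spaces induces a natural transformation by $(f,x)\mapsto(f,tx)$.

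The functor $U_X$ is finitary. Condition (M2) holds because all morphisms act isometrically. For (M1), let $A$ be the closure of a directed union of infinite-dimensional closed subspaces $A_i$, and fix $(f,x)$ and $\eps$. Take $n,\delta$ as in \eqref{eq-mod}. Approximating $fe_1,\dots,fe_n$ by orthonormal vectors in some $A_i$, we find an isometry $g:\ell^2\to A_i$ with $\|(f-g)|_{\mathbb{C}^n}\|<\delta$. Then $d((f,x),(g,x))\leq\eps$.

In $U_X\ell^2$ the pairs $(f,x)$ and $(1,fx)$ are at distance $0$, so $x\mapsto(1,x)$ is an isomorphism $X\cong U_X\ell^2$, natural in $X$. Conversely, let $U$ be finitary and $X=U\ell^2$. Since $U$ is continuous, the action of $M$ defined above is the one given by $U$. Since each $Uh$ is an isometry, $(f,x)\mapsto f(x)$ induces an isometry $U_XA\to UA$. Its range is dense by (M1), so it is an isomorphism, and it is natural in $A$ and $U$.
\end{proof}

For a partition $\lambda$, let $\mathbb{S}_\lambda(A)$ be the corresponding Schur functor, the range of a Young symmetrizer on the Hilbert tensor power $A^{\otimes|\lambda|}$. Let $\overline{A}$ be the conjugate space of $A$.

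\begin{fact}[\cite{kirillov,olshanski}; see {\cite[\S3]{neeb}}]\label{fact-ko}
Every continuous unitary representation of $\Gamma$ is a Hilbert direct sum of representations of the form $\mathbb{S}_\lambda(\ell^2)\otimes\mathbb{S}_\mu(\overline{\ell^2})$.
\end{fact}

This is usually stated for the group of unitaries $u$ with $u-1$ compact, in the norm topology. That group is dense in $\Gamma$, so the version above follows.

\begin{cor}\label{cor-schur}
Up to natural isomorphism, the finitary functors $\Hinf\to\Hilb$ are exactly the Hilbert direct sums of functors $A\mapsto\mathbb{S}_\lambda(A)\otimes\mathbb{S}_\mu(\overline{A})$.
\end{cor}
\begin{proof}
Any such sum sends isometries to isometries and preserves dense directed unions, so it is finitary. Conversely, let $U$ be finitary. The forgetful functor $\Hilb\to\Met$ is finitary, so $U\ell^2$ is a continuous unitary representation of $\Gamma$ by Theorem \ref{thm-main}. Fact \ref{fact-ko} gives an equivariant unitary $U\ell^2\to V\ell^2$ for some such sum $V$. By Theorem \ref{thm-class}, it extends to a natural family of isometric bijections $UA\to VA$. By naturality, these are linear on the image of $Uf$ for each $f:\ell^2\to A$. Those images form a directed family with dense union, so the bijections are linear.
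\end{proof}

\begin{remark}\label{rmk-mono}
Let $\Hilb_m$ be the category of Hilbert spaces and injective linear contractions. By Corollary \ref{cor-set}(1), no faithful functor $\Hilb_m\to\Set$ sends the cocone $((\ell^2)^n\to(\ell^2)^{(\omega)})_n$ to a colimit. This strengthens \cite[Theorem 18]{lrv}, provided that directed colimits there are understood to be computed in $\Hilb$.

The proviso is necessary, both for that theorem and for the corollary on $\Hilb_m$ in \cite{ct}: the ordinary forgetful functor preserves all directed colimits that exist in $\Hilb_m$ itself. Indeed, let $(c_i:A_i\to A)$ be such a colimit, and let $D$ be the union of the ranges of the $c_i$. The reflection in $\overline{D}$ fixes every $c_i$, so it is the identity and $D$ is dense. Suppose that $v\in A\setminus D$, and let $Q$ be the projection onto $v^\perp$. Then $Q$ is injective on $D$, so the $Qc_i$ form a cocone in $\Hilb_m$. The induced morphism $A\to A$ agrees with $Q$ on $D$, hence equals $Q$, which is not injective. So $D=A$.
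\end{remark}

\section{Banach spaces and other examples}\label{sec-other}

Let $\cl$ be one of the following categories: $\Met$; the category $\Ban$ of real Banach spaces and linear contractions; the category $\Alg$ of unital $C^\ast$-algebras and unital $\ast$-homomorphisms; or its full subcategory $\CAlg$ of commutative algebras. Let $\cl_r$ be the subcategory of embeddings. For $C^\ast$-algebras, these are the injective $\ast$-homomorphisms.

We begin with examples showing that Section \ref{sec-hilb} does not carry over verbatim. The first two give a negative answer to the question of Chen and Trindade.

\begin{example}\label{ex-ct}\
\begin{enumerate}
\item For a Banach space $B$, let $O(B)\subseteq B^2$ be the open set of pairs that violate the parallelogram law, and let $UB$ be its set of path components. This defines a functor $\Ban_r\to\Set$. If $B$ is the closure of a directed union of subspaces $B_i$, then every point of $O(B)$ is joined within $O(B)$ to a point of some $O(B_i)$. Any polygonal path in $O(B)$ with endpoints in $O(B_i)$ can be perturbed, fixing its endpoints, into some $O(B_j)$. So $U$ is finitary.

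Now $U\ell^2=\emptyset$, while $UB\neq\emptyset$ for $B=\ell_\infty^2\oplus_2\ell^2$. Moreover, if $(a,b)\in O(B)$, then the $\ell^2_\infty$-components of $a$ and $b$ are linearly independent, so the sign of their determinant is constant on path components. The automorphism of $B$ exchanging the two coordinates of $\ell_\infty^2$ reverses this sign, and so acts nontrivially on $UB$.

\item For a complete metric space $B$, let $UB$ be the quotient of $B$ by the equivalence relation generated by $d(a,b)<1/2$. A similar perturbation shows that $U:\Met_r\to\Set$ is finitary. Let $B$ consist of two copies of the closed ball of radius $1/8$ in $\ell^2$, all distances between the copies being $1$. Exchanging the copies acts nontrivially on $UB$.

\item For a $C^\ast$-algebra $B$, let $UB$ be the underlying set of $B$ if $\dim B\leq4$, and a singleton otherwise. This is a finitary functor $\Alg_r\to\Set$. It is not continuous, since it separates the automorphisms of $M_2(\mathbb{C})$. The same recipe shows that finite-dimensional spaces must be excluded from Theorem \ref{thm-main}.
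\end{enumerate}
\end{example}

We will show that one fixed natural extension of each object removes all discontinuities. First we define an object $B^+$ and a morphism $j_B:B\to B^+$.

For $\cl=\Met$, let $B^+=B\times(\{0\}\cup\{2^{-m}\mid m\geq1\})$ with the sum metric, and let $j_B(b)=(b,0)$. In the other three cases, let $B^+$ be obtained from $B$ by freely adjoining elements $z_{im}$ of norm at most $1$, for $1\leq i\leq m<\omega$. Thus a morphism $B^+\to D$ amounts to a morphism $B\to D$ together with a family of elements of the unit ball of $D$. Explicitly, $B^+$ is $B\oplus_1\ell^1$ in $\Ban$, the algebra of continuous $B$-valued functions on a countable power of the closed unit disc in $\CAlg$, and a unital full free product in $\Alg$.

In each case $B\mapsto B^+$ is a functor that preserves separability, $j$ is natural, and $j_B$ is an embedding because it has a left inverse. Also, $k^+$ is an embedding whenever $k:A\to B$ is. This is evident except in $\Alg$. There, take a faithful representation $\pi$ of $A^+$. Extend $\pi|_A$ along $k$ to a representation of $B$ on a larger Hilbert space \cite[2.10.2]{dixmier}, and let $z_{im}$ act by $\pi(z_{im})\oplus0$. The resulting representation of $B^+$, composed with $k^+$, contains $\pi$. So $k^+$ is injective.

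\begin{lem}\label{lem-chain}
Let $(a_i)_{i\geq1}$ be a dense sequence in an object $A$ of $\cl$. There is a chain $C_1\subseteq C_2\subseteq\cdots$ of closed subobjects of $A^+$, with closed union $C\supseteq j_A[A]$, that has the following property. If $v,v':A\to B$ are morphisms of $\cl$ with $d(va_i,v'a_i)\leq2^{-n-1}$ for all $i\leq n$, then there are morphisms $\varphi,\psi:C\to B$ of $\cl$ that agree on $C_n$ and satisfy $\varphi j_A=v$ and $\psi j_A=v'$.
\end{lem}
\begin{proof}
If $\cl\neq\Met$, let $C_n$ be generated by the elements $a_i+2^{-m}z_{im}$ with $i\leq m\leq n$. These converge to $a_i$ as $m\to\infty$, so the closure $C$ of $\bigcup_nC_n$ contains $A$. Let $\varphi$ extend $v$ by $\varphi(z_{im})=0$. Let $\psi$ extend $v'$ by $\psi(z_{im})=2^m(va_i-v'a_i)$ for $m\leq n$, and $\psi(z_{im})=0$ for $m>n$. Both maps send each generator $a_i+2^{-m}z_{im}$ of $C_n$ to $va_i$.

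If $\cl=\Met$, let $C_n=\{(a_i,2^{-m})\mid i\leq m\leq n\}$, so that $C=(A\times\{0\})\cup\bigcup_nC_n$. Put $\varphi(a,t)=va$. Put $\psi(a,t)=va$ on $C_n$, and $\psi(a,t)=v'a$ on $C\setminus C_n$. If $(a_i,t)\in C_n$ with $i\leq n$ and $(a,s)\in C\setminus C_n$, then $t-s\geq2^{-n-1}$, so $d(va_i,v'a)\leq(t-s)+d(a_i,a)$. Hence $\psi$ is a contraction.
\end{proof}

Products in $\cl$ carry the maximum metric, so a morphism into a product is an embedding as soon as one of its components is. Define
\[
RB=B^+\times B^+,\qquad \eta_B=(j_B,j_B):B\to RB.
\]
Then $R$ is an endofunctor of $\cl_r$ that preserves separability, and $\eta$ is a natural embedding. Call $f,g:A\to B$ \emph{homotopic} if they are joined by a pointwise continuous path of morphisms of $\cl$, which need not be embeddings.

\begin{thm}\label{thm-ext}
Let $U:\cl_r\to\Met$ be finitary.
\begin{enumerate}
\item For all $A,B$ and $x\in UA$, the map $f\mapsto\eta_Bf(x)$ from $\cl_r(A,B)$ to $URB$ is continuous.
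\item If $U$ takes values in $\Set$, then $U(\eta_Bf)=U(\eta_Bg)$ for all homotopic embeddings $f,g:A\to B$.
\end{enumerate}
In particular, if $U$ sends embeddings to isometries, then $U$ is continuous. If it is moreover set-valued, it is homotopy invariant.
\end{thm}
\begin{proof}
For morphisms $k,v:A\to B$ of $\cl$, at least one of which is an embedding, let $[k,v]$ be the embedding $(j_Bk,j_Bv):A\to RB$. Fix $x\in UA$ and $\eps>0$. We claim that there are a finite set $F\subseteq A$ and $\delta>0$ such that
\begin{equation}\label{eq-close}
d\bigl([k,v](x),[k,v'](x)\bigr)\leq\eps\quad\text{and}\quad d\bigl([v,k](x),[v',k](x)\bigr)\leq\eps
\end{equation}
whenever $k:A\to B$ is an embedding and $v,v':A\to B$ are morphisms with $d(va,v'a)\leq\delta$ for all $a\in F$.

The second inequality follows from the first by exchanging the factors of $RB$. By (M1), $x$ can be approximated by elements coming from separable subobjects of $A$, so we may assume that $A$ is separable. The claim is trivial if $A$ is empty. Otherwise, take $(a_i)$, $(C_n)$ and $C$ as in Lemma \ref{lem-chain}, and let $n$ be given by Lemma \ref{lem-supp} for $j_A(x)\in UC$ and $\eps$. Put $F=\{a_1,\dots,a_n\}$ and $\delta=2^{-n-1}$. Given $k,v,v'$, let $\varphi,\psi$ be as in Lemma \ref{lem-chain}. Then
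\[
(k^+|_C,\ j_B\varphi),\ (k^+|_C,\ j_B\psi):C\to RB
\]
are embeddings that agree on $C_n$, and their composites with $j_A$ are $[k,v]$ and $[k,v']$. This proves the claim.

Note that $\eta_Bf=[f,f]$. If embeddings $f$ and $g$ are $\delta$-close on $F$, then applying \eqref{eq-close} to $[f,f],[f,g]$ and to $[f,g],[g,g]$ gives $d(\eta_Bf(x),\eta_Bg(x))\leq2\eps$. This proves (1). For (2), let $(v_t)$ be a homotopy from $f$ to $g$. By \eqref{eq-close} with $\eps=1/2$, both $[f,v_t](x)$ and $[v_t,g](x)$ are locally constant in $t$. Hence $[f,f](x)=[f,g](x)=[g,g](x)$.
\end{proof}

It remains to find objects for which the extension $\eta_B$ is unnecessary. Recall that a Banach space $B$ is \emph{Gurari\u{\i}} if, for all finite-dimensional spaces $E\subseteq E'$ and all $\eps>0$, every embedding $E\to B$ extends to a linear map $f:E'\to B$ with $(1+\eps)^{-1}\|a\|\leq\|fa\|\leq(1+\eps)\|a\|$ for all $a$. A complete metric space $B$ is \emph{Urysohn} if, for all finite metric spaces $E\subseteq E'$, every embedding $E\to B$ extends to an embedding of $E'$. We do not assume separability, and we call the spaces of either kind \emph{generic}.

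\begin{fact}\label{fact-generic}
The following hold in $\Ban_r$ and in $\Met_r$.
\begin{enumerate}
\item There is a separable generic space $G$, unique up to isomorphism, and every separable space embeds in it.
\item Every embedding $G\to G$ is a pointwise limit of automorphisms.
\item The colimit of a countable chain of copies of $G$ is isomorphic to $G$.
\item Every generic space is the directed union of its closed separable generic subspaces.
\end{enumerate}
\end{fact}

For Banach spaces, see \cite[\S\S2--3]{gk} and, for (2), \cite{ks}. For metric spaces, see \cite{melleray}. There (3) and (4) follow from the fact that a complete separable space with the approximate extension property is Urysohn, together with a closing-off argument for (4).

\begin{thm}\label{thm-generic}
Let $\cl$ be $\Ban$ or $\Met$, and let $U:\cl_r\to\Met$ be finitary. Then $Uk$ is an isometry for every embedding $k$ with generic domain, and $U$ is continuous on the full subcategory of generic spaces. If $U$ takes values in $\Set$, it is essentially constant on that subcategory.
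\end{thm}
\begin{proof}
Write $\eta=\eta_G$. Let $x,y\in UG$, let $h:G\to G$ be an embedding, and choose automorphisms $u_n$ converging pointwise to $h$. Since $\eta u_n=(Ru_n)\eta$ and $Ru_n$ is an automorphism, $d(\eta u_n(x),\eta u_n(y))=d(\eta(x),\eta(y))$. Passing to the limit by Theorem \ref{thm-ext}(1), we obtain
\begin{equation}\label{eq-min}
d(\eta(x),\eta(y))=d(\eta h(x),\eta h(y))\leq d(h(x),h(y)).
\end{equation}

Choose an embedding $\iota:RG\to G$, and form the chain $G\to G\to\cdots$ in which every map is $\iota\eta$. By Fact \ref{fact-generic}(3), it has a colimit cocone $(c_m:G\to G)$, with $c_m=c_{m+1}\iota\eta$. For any embedding $h:G\to G$, applying \eqref{eq-min} to $hc_m$ gives
\[
d(c_m(x),c_m(y))\leq d(\eta(x),\eta(y))\leq d(hc_m(x),hc_m(y)).
\]
So the contraction $Uh$ is isometric on the image of each $Uc_m$. These images form an increasing family with dense union, so $Uh$ is an isometry.

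Now let $k:A\to B$ be an embedding with $A$ generic. If $A=G$ and $B$ is separable, compose $k$ with an embedding $B\to G$ to see that $Uk$ is an isometry. If $A=G$ and $B$ is arbitrary, apply (M2) to the closed separable subspaces of $B$ containing $k[A]$. For general $A$, it follows that $Uk$ is isometric on the image of $UA_0$ for each closed separable generic $A_0\subseteq A$. By Fact \ref{fact-generic}(4) and (M1), $Uk$ is an isometry. In particular, $U\eta_B$ is an isometry when $B$ is generic, and continuity follows from Theorem \ref{thm-ext}(1).

Finally, suppose that $U$ is set-valued, and let $f,g:A\to B$ be embeddings with $B$ generic. Choose an embedding $k$ of $B$ into a Banach space $B'$: the identity if $\cl=\Ban$, and the Kuratowski embedding if $\cl=\Met$. The contractions $(1-t)kf+tkg$ form a homotopy, so $U(\eta_{B'}kf)=U(\eta_{B'}kg)$ by Theorem \ref{thm-ext}(2). Since $U(\eta_{B'}k)$ is injective, $Uf=Ug$. Lemma \ref{lem-const} now applies to the category of generic spaces.
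\end{proof}

\begin{remark}
In \cite{ct}, metric spaces are taken to have diameter at most $1$. Example \ref{ex-ct}(2) applies to that category as it stands. Theorems \ref{thm-ext} and \ref{thm-generic} hold there too, with the same proofs, once the metrics of $B^+$ and $B'$ are truncated at $1$ and $G$ is taken to be the Urysohn sphere.

Unlike Theorem \ref{thm-main}, Theorem \ref{thm-generic} assumes that the functor is defined on all spaces, not only on the generic ones. We have not proved an analogue of the classification in Theorem \ref{thm-class} for Gurari\u{\i} or Urysohn spaces.
\end{remark}

\end{document}
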